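\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.3cm]{geometry}

\title{Optimal torsion bounds for the kernel of the generalized divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\opd}{\mathscr{O}}
\newcommand{\ppd}{\mathscr{P}}
\newcommand{\qpd}{\mathscr{Q}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\der}{\mathrm{Der}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\spe}{\mathrm{Sp}}
\newcommand{\zed}{\mathbb{Z}}
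\newcommand{\sym}{\mathfrak{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
For a binary operad over a PID, Powell compared the kernel of the generalized divergence with the Lie algebra generated by the derivations of degree one. He showed that the difference is killed by adjoining six generators to the free algebra. We show that two generators suffice, over any commutative ring, and that one does not suffice in general.

For the Lie operad the optimal number is one. This extends Satoh's description of the kernel of the trace in degree $k$ to rank $k+1$. Over the integers the extra generator is needed in every rank $n\geq 2$; for $n\geq 3$, the kernel of the trace is not even finitely generated as a Lie ring.
\end{abstract}

\maketitle

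\section{Introduction}

Let $V$ be a free abelian group of rank $n$. Satoh's trace sends a derivation of the free Lie ring on $V$ to an element of $|T(V)|$, the group spanned by cyclic words. In degree $k\geq 2$, provided that $n\geq k+2$, its kernel consists of the sums of iterated brackets of derivations of degree one. This is due to Satoh \cite{Sat}, with the integral statement given by Darn\'e \cite{Dar}; see \cite{Kun} for a recent survey.

Powell \cite{Pow} gave an operadic version with no restriction on the degree. Let $\opd$ be a binary operad over a commutative ring $R$, let $V$ be a finite-rank free $R$-module, and let $U(V)$ be the enveloping algebra of the free algebra $\opd(V)$. His generalized divergence
\[
\Div:\der^+(\opd(V))\longrightarrow |U^+(V)|
\]
takes derivations of positive degree to the positive part of $U(V)/[U(V),U(V)]$. Write $\g(V)$ for the Lie subalgebra generated by the derivations of degree one, and $\mathbf{Im}(V)$ for its image under $\Div$. The middle homology of the sequence
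\begin{equation}\label{eq:seq}
0\rightarrow \g(V)\rightarrow \der^+(\opd(V))\rightarrow |U^+(V)|/\mathbf{Im}(V)\rightarrow 0
\end{equation}
is
\[
\hh^\opd(V):=\ker\Div\big/\big(\ker\Div\cap\g(V)\big).
\]
This is functorial for split monomorphisms. Such a functor $F$ is called \emph{$t$-torsion} if $F(V)\to F(V\oplus R^t)$ is zero for all $V$. (The term never refers to additive torsion in this paper.)

The main theorem of \cite{Pow} (Theorems 3 and 12.1 there) states that, if $R$ is a PID, then \eqref{eq:seq} is exact on the left, is exact on the right up to $1$-torsion, and has $6$-torsion middle homology. The last bound is lowered to $4$ for the associative operad and to $3$ for the Lie operad \cite[Section 12.3]{Pow}. We determine the optimal bound for binary operads in general, and for the Lie operad.

\begin{THM}[Theorem \ref{thm:main}, Corollary \ref{cor:range}]\label{THM:main}
For any commutative ring $R$ and any binary operad $\opd$, the functor $\hh^\opd$ is $2$-torsion. Moreover, $\hh^\opd(R^n)$ vanishes in degrees at most $n-2$.
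\end{THM}

The statement in the text identifies exactly which derivations of $\opd(V)$ lie in $\g(V\oplus R^2)$. The bound cannot be lowered over any non-zero ring. Over $\zed$, it cannot be lowered by assuming that the rank is large.

\begin{THM}[Theorem \ref{thm:sharp}, Proposition \ref{prop:capelli}]\label{THM:sharp}
Let $R\neq 0$ and $n\geq 1$.
\begin{enumerate}
\item If $n=1$, or if $2$ is not invertible in $R$, there is a finitely presented binary operad $\ppd$ such that $\hh^\ppd(R^n)\to\hh^\ppd(R^{n+1})$ is non-zero.
\item In all cases, there is a finitely presented binary operad $\ppd$ such that $\hh^\ppd(R^n)\neq0$.
\end{enumerate}
\end{THM}

The Lie operad behaves better.

\begin{THM}[Theorem \ref{thm:lie}, Proposition \ref{prop:rank2}]\label{THM:lie}
For any commutative ring $R\neq0$, the functor $\hh^\lie$ is $1$-torsion and non-zero. If $V$ has rank $n$ and $2\leq k\leq n-1$, there is a short exact sequence
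\[
0\rightarrow\g_k(V)\rightarrow\der^k(\lie(V))\rightarrow|T(V)|_k\rightarrow0.
\]
\end{THM}

One might hope that, once $n$ is large enough, $\hh^\lie(\zed^n)$ vanishes in all degrees. This is false.

\begin{THM}[Theorem \ref{thm:unstable}]\label{THM:unstable}
Suppose that $2$ is not invertible in $R$ and that $n\geq3$. Then $\hh^\lie(R^n)$ is non-zero in degree $7(n-2)+2j$ for every $j\geq0$, and the Lie algebra $\ker\Div$ is not finitely generated.
\end{THM}

For $R=\zed$, the Lie ring $\g(\zed^n)$ is the image of the Johnson homomorphism on the lower central series of $\mathrm{IA}_n$ \cite[Section 2.5.2]{Dar}. Thus, for $n\geq3$, the first degree $k\geq2$ in which this image differs from the kernel of the trace satisfies $n\leq k\leq 7(n-2)$.

In characteristic zero, Dotsenko \cite{Dot} has described the stable homology of the Lie algebra of divergence-free derivations, and Kassabov \cite{Kas} found generators of the whole of $\der^+(\lie(V))$ in a range of degrees quadratic in $n$. Those results bound the degree in terms of the rank, whereas a torsion bound is uniform in the degree. Two questions are not settled here: whether $\hh^\lie(\mathbb{Q}^n)=0$ for large $n$, and whether Theorem \ref{THM:sharp}(1) holds for $n\geq2$ when $2$ is invertible.

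\subsection{Organization of the paper}
Part \ref{part:back} recalls the divergence. Part \ref{part:upper} proves the upper bounds, for binary operads in Section \ref{sect:main} and for the Lie operad in Section \ref{sect:lie}. Part \ref{part:lower} proves the corresponding lower bounds, in Sections \ref{sect:sharp} and \ref{sect:unstable}.

The use of disjoint, pointed and special derivations is taken from \cite{Pow}, which builds on \cite{Sat}. The saving comes from letting derivations of degree zero act. Section \ref{sect:lie} adapts commutator manipulations familiar from Herstein's Lie theory of rings \cite{Her}. The obstructions in characteristic two rest on the classical fact that a divergence-free vector field $X$ has a de Rham class $[\iota_X\vol]$, which vanishes on brackets and is detected by the Cartier operator \cite{Car}; see \cite{Ma} for recent work on polynomial vector fields in positive characteristic.

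\subsection{Standard notation}
\begin{itemize}
\item[-] $R$ is a unital commutative ring.
\item[-] A binary operad $\opd$ has $\opd(0)=0$ and $\opd(1)=R$, and is generated by $\opd(2)$.
\item[-] $S$ is a finite set, whose elements are called letters. We write $\g(S)$, $\hh^\opd(S)$, etc.\ for the values on $V=R[S]$, and put $S_+:=S\amalg\{z\}$.
\item[-] Vertical bars denote the image of an element or submodule of an associative algebra modulo commutators.
\end{itemize}

\part{Background}\label{part:back}

\section{Derivations and the generalized divergence}\label{sect:back}

This Section puts the constructions of \cite{Pow} in the form used below. Fix a binary operad $\opd$.

\subsection{The divergence}
Let $A(S):=\opd(R[S])$. It is spanned by \emph{monomials}, obtained from letters by repeatedly applying operations of $\opd(2)$. The \emph{length} $\ell(f)$ of a monomial is its number of letters.

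For $f\in A(S)$ and $x\in S$, let $f\partial_x$ be the derivation that sends $x$ to $f$ and kills the other letters; if $f$ is a monomial, it has degree $\ell(f)-1$. These span $\der(S):=\der(A(S))$. We use the bracket $[D,E]=DE-ED$, which is opposite to that of \cite{Pow}. For $S\subset S'$, a derivation of $A(S)$ is extended to $A(S')$ by killing the new letters.

Let $U(S)$ be the summand of $A(S\amalg\{*\})$ that is linear in $*$, graded by the number of letters from $S$. For $u\in U(S)$, write $u(f)$ for the result of substituting $f$ for $*$. The product $uv:=u(v)$ makes $U(S)$ a unital associative algebra, on which $\der(S)$ acts by derivations. This is the algebra of pointed derivations of \cite[Section 7]{Pow}. Put $C(S):=[U(S),U(S)]$.

\begin{defn}
For $f\in A(S)$ and $x\in S$, let $d_xf:=(*\partial_x)(f)\in U(S)$, so that $(g\partial_x)(f)=(d_xf)(g)$. The \emph{contraction} and the \emph{divergence} of $D\in\der(S)$ are
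\[
\Phi(D):=\sum_{x\in S}d_x(Dx),\qquad \Div(D):=|\Phi(D)|.
\]
\end{defn}

Both are compatible with enlarging $S$. The chain rule $d_x(Df)=D(d_xf)+\sum_y d_yf\cdot d_x(Dy)$ gives the cocycle relation of \cite[Theorem 1]{Pow}:
\[
\Div[D,E]=D(\Div E)-E(\Div D).
\]

\begin{nota}
Let $\spe(S)\subset U^+(S)$ be the span of the \emph{special} elements $\mu(f,*)$, for $\mu\in\opd(2)$ and $f\in A(S)$. Its image $|\spe|$ is the functor $\mathbf{Im}_{\mathrm{special}}$ of \cite[Section 9.3]{Pow}.
\end{nota}

The module $\spe(S)$ contains $U_1(S)$ and is stable under $\der(S)$. Hence the cocycle relation gives
\begin{equation}\label{eq:special}
\mathbf{Im}(S)=\Div(\g(S))\subset|\spe(S)|.
\end{equation}

\subsection{Weights}
For a monomial $f$ and a letter $s$, the \emph{$s$-weight} of $f\partial_x$ is the number of occurrences of $s$ in $f$, minus one if $s=x$. The bracket and $\Phi$ respect weights, so $\g$ and $\ker\Div$ are sums of weight spaces.

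For $u\in U(S)$, put $\pt{u}:=u(z)\partial_z\in\der(S_+)$. The derivations of $A(S_+)$ of $z$-weight $-1$ are the $f\partial_z$ with $f\in A(S)$; these are called \emph{disjoint}. Those of $z$-weight $0$ are the $D+\pt{u}$ with $D\in\der(S)$ and $u\in U(S)$, and $\Phi(D+\pt u)=\Phi(D)+u$.

Evaluating on letters gives, for $D\in\der(S)$, $u,v\in U(S)$, $f\in A(S)$ and $x\in S$:
\begin{gather}
[D,f\partial_z]=(Df)\partial_z,\qquad [f\partial_z,\pt u]=u(f)\partial_z,\label{eq:b1}\\
[D,\pt u]=\pt{Du},\qquad[\pt u,\pt v]=\pt{[v,u]},\label{eq:b2}\\
[f\partial_z,z\partial_x]=f\partial_x-\pt{d_xf}.\label{eq:b3}
\end{gather}

\begin{rem}\label{rem:lie}
If $2$ is not invertible, the operadic free Lie algebra does not satisfy $[a,a]=0$. The elements $[a,a]$, for $a$ a monomial, span a central ideal, and the quotient is the usual free Lie algebra. In both cases $U(S)$ is the tensor algebra $T(V)$. All statements and proofs about $\lie$ in this paper apply to either convention.
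\end{rem}

\part{Upper bounds}\label{part:upper}

\section{The case of a binary operad}\label{sect:main}

The main result of this Section is the following.

\begin{thm}\label{thm:main}
Let $\opd$ be a binary operad and let $X\in\der^+(S\amalg\{z,z'\})$ have $z$-weight and $z'$-weight zero. Then $X\in\g(S\amalg\{z,z'\})$ if and only if $\Div(X)\in|\spe(S)|$.

In particular, $\hh^\opd$ is $2$-torsion.
\end{thm}

The proof repeatedly uses the fact that $\g$ is stable under bracketing with $\der^0$. This holds because $[\der^0,\der^1]\subset\der^1$.

\subsection{Disjoint derivations}

\begin{nota}
For $D\in\der(S)$, put $\theta(D):=D-\pt{\Phi(D)}\in\der(S_+)$.
\end{nota}

In \cite[Section 11.1]{Pow}, disjoint derivations are shown to lie in $\g$ after adjoining a further letter. That letter is not needed.

\begin{prop}\label{prop:disjoint}
The Lie algebra $\g(S_+)$ contains $f\partial_z$ for every monomial $f\in A(S)$ with $\ell(f)\geq2$. It also contains $\theta(D)$ for every $D\in\der^+(S)$.
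\end{prop}

\begin{proof}
By \eqref{eq:b3}, if $f\partial_z\in\g(S_+)$, then $\theta(f\partial_x)\in\g(S_+)$ for all $x\in S$. So it suffices to prove the first statement, which we do by induction on $\ell(f)$. The case $\ell(f)=2$ holds by definition.

If $\ell(f)\geq3$, we can write $f=\mu(g,h)$ with $\mu\in\opd(2)$, $g$ and $h$ monomials, and $\ell(h)\geq2$. For fixed $\ell(f)$, we use a second induction on $\ell(g)$. If $g$ is a letter, then $f\partial_z=[h\partial_z,\mu(g,z)\partial_z]$ lies in $\g(S_+)$.

Suppose that $\ell(g)\geq2$. Choose $y\in S$, and put $D:=g\partial_y$ and $p:=\mu(y,h)$. Both $g$ and $p$ are shorter than $f$, so $\theta(D)$ and $p\partial_z$ lie in $\g(S_+)$. By \eqref{eq:b1}, their bracket is
\[
[\theta(D),p\partial_z]=f\partial_z+\mu(y,Dh)\partial_z+(d_yg)(p)\partial_z.
\]
The second term lies in $\g(S_+)$ by the case of a letter. For the third, write $g=\nu(g_1,g_2)$. Then $(d_yg)(p)$ is a sum of monomials, each obtained from $g$ by replacing one letter by $p$. In each of these, one of $g_1,g_2$ is unchanged, so the monomial has the form $\nu'(g_i,h')$ with $\ell(g_i)<\ell(g)$ and $\ell(h')\geq2$. The second induction applies to these monomials. Hence $f\partial_z\in\g(S_+)$.
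\end{proof}

\subsection{Adjoining one letter}

\begin{defn}
Let $N(S):=\{u\in U^+(S)\mid\pt u\in\g(S_+)\}$.
\end{defn}

\begin{prop}\label{prop:N}\
\begin{enumerate}
\item An element $X\in\der^+(S_+)$ of $z$-weight zero lies in $\g(S_+)$ if and only if $\Phi(X)\in N(S)$.
\item $N(S)$ is a graded Lie subalgebra of $U(S)$ that contains $U_1(S)$ and is stable under $\der^0(S)$.
\item If $u\in N(S)$ and $D\in\der^+(S)$, then $Du+[\Phi(D),u]\in N(S)$.
\item $N(S)+C(S)=\spe(S)+C(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $X=D+\pt u$, then $X=\theta(D)+\pt{\Phi(X)}$, so (1) follows from Proposition \ref{prop:disjoint}. Statement (2) follows from \eqref{eq:b2}. So does (3), since $[\theta(D),\pt u]=\pt{Du+[\Phi(D),u]}$.

For $u\in N(S)$, applying \eqref{eq:special} to $\pt u$ gives $u\in\spe(S_+)+C(S_+)$. Setting $z=0$ gives $u\in\spe(S)+C(S)$. Conversely, let $f$ be a monomial of length at least two. Taking $u=\mu(y,*)$ and $D=f\partial_y$ in (3) shows that $\mu(f,*)\in N(S)+C(S)$. This proves (4).
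\end{proof}

\begin{rem}
Statement (4) shows that $\mathbf{Im}_{\mathrm{special}}/\mathbf{Im}$ is $1$-torsion. That it is torsion is proved in \cite[Section 12.2]{Pow}.
\end{rem}

\subsection{Commutators}
The second new letter is used only in the next Lemma. The calculation is the usual one with elementary matrices.

\begin{lem}\label{lem:comm}
One has $C(S)\subset N(S\amalg\{z'\})$.
\end{lem}

\begin{proof}
For $u,v\in U^+(S)$,
\begin{align*}
[u(z)\partial_{z'},\,v(z')\partial_z]&=(vu)(z)\partial_z-(uv)(z')\partial_{z'},\\
[(uv)(z)\partial_{z'},\,z'\partial_z]&=(uv)(z)\partial_z-(uv)(z')\partial_{z'}.
\end{align*}
The derivation $z'\partial_z$ has degree zero, and the other three derivations on the left are disjoint of positive degree. By Proposition \ref{prop:disjoint}, both brackets lie in $\g(S\amalg\{z,z'\})$. Their difference is $\pt{[v,u]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
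The hypothesis on weights gives $\Phi(X)\in U(S)$. The condition is necessary by \eqref{eq:special}. If it holds, Proposition \ref{prop:N}(4) and Lemma \ref{lem:comm} give
\[
\Phi(X)\in N(S)+C(S)\subset N(S\amalg\{z'\}).
\]
Now apply Proposition \ref{prop:N}(1) to the set $S\amalg\{z'\}$. The last statement is the case of $X\in\der^+(S)$ with $\Div(X)=0$.
\end{proof}

\begin{cor}\label{cor:range}
The module $\hh^\opd(R^n)$ vanishes in degrees $k\leq n-2$.
\end{cor}

\begin{proof}
Let $X\in\ker\Div$ be a weight vector of degree $k$. Its $n$ weights are at least $-1$ and have sum $k$. If one of them is $-1$, Proposition \ref{prop:disjoint} applies. Otherwise at least two of them are zero, and Theorem \ref{thm:main} applies.
\end{proof}

\section{The case of the Lie operad}\label{sect:lie}

In this Section $\opd=\lie$ and $S$ has $n$ elements; we drop $S$ from the notation. The algebra $U$ is $T(V)$, the letter $x$ corresponding to $[x,*]$. Under this identification $\spe$ is the free Lie algebra $L=\bigoplus L_m\subset T(V)$, graded by length, and $u(f)$ is the adjoint action of $u$ on $f$. One has
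\begin{equation}\label{eq:fox}
d_x[f,g]=f\,d_xg-g\,d_xf.
\end{equation}

\begin{thm}\label{thm:lie}
The functor $\hh^\lie$ is $1$-torsion. For $2\leq k\leq n-1$, the map $\Div:\der^k(S)\to|T(V)|_k$ is surjective with kernel $\g_k(S)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:N}(1) and Proposition \ref{prop:liecomm} below, a positive derivation with zero divergence lies in $\g$ as soon as one of its weights is zero. This gives the first statement. As in Corollary \ref{cor:range}, it also gives $\ker\Div\subset\g$ in degrees $k\leq n-1$. The reverse inclusion holds for $k\geq2$ by \eqref{eq:special}, since $|L_k|=0$. Finally, a word $w$ of length $k\leq n-1$ omits some letter $x$, and then $\Div(w(x)\partial_x)=|w|$.
\end{proof}

\begin{prop}\label{prop:liecomm}
For the Lie operad, $C\subset N$.
\end{prop}

\subsection{The inductive framework}
If $n\leq1$, then $C=0$, so assume that $n\geq2$. By Proposition \ref{prop:N}(2), $L\subset N$; in particular $C_2\subset N$. Fix $k\geq3$ and assume that $C_j\subset N$ for all $j<k$. Since $C_k=[V,U_{k-1}]$, we must show that
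\[
I:=\{w\in U_{k-1}\mid[V,w]\subset N\}
\]
is all of $U_{k-1}$.

The inductive hypothesis gives $C_{k-1}\subset I$. Proposition \ref{prop:N}(3), applied with $u\in V$ and $D=f\partial_x$, gives $d_xf\in I$ for all $f\in L_k$ and $x\in S$, because $Du\in L\subset N$.

\begin{nota}\
\begin{enumerate}
\item Let $J$ be the largest graded two-sided ideal of $U$ such that $J_{k-1}\subset I$.
\item Let $Z\subset U^+$ be the graded submodule with $Z_j:=\{u\in U_j\mid[u,U_{k-j}]\subset N\}$. (Thus $Z_j=U_j$ for $j\geq k$.)
\end{enumerate}
\end{nota}

Since $C_{k-1}\subset I$, a homogeneous element $p$ lies in $J$ as soon as $(pU)_{k-1}\subset I$ or $(Up)_{k-1}\subset I$. Since $N$ is stable under $\der^0$, so are $I$ and $J$.

\begin{lem}\label{lem:Z}\
\begin{enumerate}
\item $Z$ is closed under products and contains $[V,V+C]$. In particular, it contains $L_m$ for $m\geq2$.
\item If $g\in L_m$ with $m\geq2$, and $gV\subset Z$, then $g\in J$.
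\item If $f\in L_m\cap J$, then $d_xf\in J$ for all $x\in S$. In particular, if $L_m\subset J$, then $J$ contains every word of length $m-1$ that omits some letter.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Closure under products follows from $[u_1u_2,w]=[u_1,u_2w]+[u_2,wu_1]$. Take homogeneous $v\in V$, $c\in V+C$ and $w\in U$ of total degree $k$. The elements $c$, $[c,w]$ and $[v,w]$ have degree less than $k$, so they lie in $N$. Hence so does $[[v,c],w]=[v,[c,w]]-[c,[v,w]]$.

(2) For $v\in V$, both $g$ and $vg=gv+[v,g]$ lie in $Z$. So, if $gw$ has degree $k-1$, then $[v,gw]=[vg,w]+[wv,g]$ lies in $N$.

(3) Let $w$ be a word of length $k-m$. Repeated use of \eqref{eq:fox} gives $d_x(w(f))\in w\,d_xf+UfU$. As $d_x(w(f))\in I$ and $f\in J$, it follows that $w\,d_xf\in I$. Thus $d_xf\in J$. For the last statement, a word $w$ that omits $x$ is equal to $d_x(w(x))$.
\end{proof}

\subsection{The inductive step}

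\begin{proof}[Proof of Proposition \ref{prop:liecomm}]
Suppose first that $n\geq3$. For $a,b,v\in V$ and $g\in L_2$,
\[
[a,[b,g]]\,v=[a,[b,gv]]-[b,g][a,v]-[a,g][b,v]-g\,[a,[b,v]].
\]
Each term on the right lies in $Z$, by Lemma \ref{lem:Z}(1). So $L_4\subset J$, by Lemma \ref{lem:Z}(2). By Lemma \ref{lem:Z}(3), $J$ then contains every word of length three with a repeated letter.

Let $a,b,c$ be distinct letters. Applying $c\partial_a$ to $aab$ and $baa$ shows that $cab+acb$ and $bca+bac$ lie in $J$. Thus, modulo $J$, permuting three distinct letters multiplies their product by the sign of the permutation. Therefore
\[
[a,[b,c]]=abc-acb-bca+cba\equiv(1+1-1-1)\,abc=0.
\]
Hence $L_3\subset J$, and Lemma \ref{lem:Z}(3) gives $U_2\subset J$. Since $k-1\geq2$, we obtain $I=U_{k-1}$.

Now suppose that $S=\{x,y\}$, and put $g:=[x,y]$. Then $gx=[x,yx]$ and $gy=[xy,y]$ lie in $C$. So, for $b,v\in V$, the element $[b,g]v=[b,gv]-g[b,v]$ lies in $Z$. Hence $L_3\subset J$. By Lemma \ref{lem:Z}(3), $J$ contains
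\[
x^2,\qquad y^2,\qquad r:=d_y[y,[y,x]]=xy-2yx.
\]
Together with $xy-yx\in C$, these span $U_2$; this settles the case $k=3$. The ideal $J$ also contains $xyx=rx+2yx^2$ and $yxy=yr+2y^2x$, hence all of $U_3$; this settles the case $k\geq4$.
\end{proof}

\part{Lower bounds}\label{part:lower}

\section{Optimality for binary operads}\label{sect:sharp}

The main result of this Section shows that the second letter in Theorem \ref{thm:main} is needed.

\begin{thm}\label{thm:sharp}
Let $R\neq0$ and let $S$ have $n\geq1$ elements. Suppose that $n=1$ or that $2$ is not invertible in $R$. Then there is a binary operad $\ppd$, with finitely many generators and one relation, such that $\hh^\ppd(S)\to\hh^\ppd(S_+)$ is non-zero.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop:transfer} with Lemma \ref{lem:rank1} or Lemma \ref{lem:char2}.
\end{proof}

\subsection{From commutators to homology classes}
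Let $\opd$ be the free operad on a set of binary operations, with no symmetry imposed. Then $U(S)$ is the free associative algebra on the elements $\mu(f,*)$ and $\mu(*,f)$, where $\mu$ is a generating operation and $f$ is a planar tree with vertices labelled by generators and leaves labelled by $S$. So $|U(S)|$ has a basis of cyclic words in these elements, and those of length one span $|\spe(S)|$. The cyclic word of a tree in $U(S)$ determines the labelled graph obtained by joining its root to its leaf $*$.

\begin{defn}
An \emph{obstruction on $S$} consists of a free operad $\opd$ on finitely many binary operations, an integer $k\geq3$, a linear map $\psi$ from $U_k(S)$ to an $R$-module, and a commutator $c\in U_k(S)$ of two monomials, such that $\psi(N_k(S))=0$ and $\psi(c)\neq0$.
\end{defn}

\begin{prop}\label{prop:transfer}
If there is an obstruction on $S$, then there is a binary operad $\ppd$, with finitely many generators and one relation, such that $\hh^\ppd(S)\to\hh^\ppd(S_+)$ is non-zero.
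\end{prop}

\begin{proof}
Adjoin new free generators $\nu_1,\dots,\nu_k$ to $\opd$, and extend $\psi$ by composing with the morphism of operads that kills them. Then $\psi$ still vanishes on $N_k(S)$. With variables $\xi_0,\dots,\xi_k$, put
\[
t_1:=\nu_1(\nu_2(\xi_1,\xi_2),*),\qquad t_2:=\nu_3(\xi_3,\nu_4(\xi_4,\dots\nu_k(\xi_k,*)\dots)),
\]
and define multilinear operations $t:=t_2(t_1(\xi_0))$ and $t':=t_1(t_2(\xi_0))$.

Call $a=(a_0,\dots,a_k)$ an \emph{assignment} if one entry is $*$ and the others lie in $S$. Write $a^j$ for the result of exchanging $a_0$ and $a_j$. Assignments have the following properties.
\begin{enumerate}
\item[(i)] The cyclic words $|t'(a)|$ are pairwise distinct, since $t'(a)$ is recovered from its graph by cutting the output of $\nu_1$. They have length at least two, since the root vertex of $t'$ carries no leaf.
\item[(ii)] If $a_0=*$, then $|t(a)|=|t'(a)|$.
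\item[(iii)] If $a_0\neq*$, then $|t(a)|$ is different from every $|t'(a')|$. Indeed, the second input of $\nu_1$ is a letter in the graph of $t(a)$, and is the output of $\nu_3$ in that of $t'(a')$.
\end{enumerate}

Write $c=\tilde c(b)$, where $\tilde c$ is a multilinear operation in the original generators and $b=(*,s_1,\dots,s_k)$. Fix $x\in S$ and let $E:=\{j\mid s_j=x\}$. Let $\ppd$ be the quotient of the enlarged free operad by the multilinear operation $e$ given by
\[
e(\xi):=t'(\xi)+\sum_{j\in E}t(\xi^j)-\tilde c(\xi).
\]
The derivation $D:=t(x,s_1,\dots,s_k)\partial_x$ satisfies $\Phi(D)=t(b)+\sum_{j\in E}t(b^j)$. By (ii), $\Div(D)=|e(b)+c|=|e(b)|$, which is zero for $\ppd$. It remains to show that, for $\ppd$, the derivation $D$ does not lie in $\g(S_+)$.

Working with the free operad, (i) allows us to define a linear map $\tau$ on $|U_k(S)|$ by
\[
\tau|t'(a)|:=\begin{cases}\psi(\tilde c(a))-\psi(\tilde c(a^j))&\text{if $a_j=*$ with $j\in E$,}\\ \psi(\tilde c(a))&\text{otherwise,}\end{cases}
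\]
and by zero on all other cyclic words. It kills $|\spe_k(S)|$. By Proposition \ref{prop:N}(4), the map $\chi(u):=\psi(u)+\tau|u|$ therefore vanishes on $N_k(S)$.

By (ii) and (iii), $\tau|t(a^j)|$ equals $\psi(\tilde c(a^j))$ if $a_j=*$, and is zero otherwise. Hence $\chi(e(a))=0$ for every assignment $a$. The elements $e(a)$ span the kernel of the passage to $\ppd$ on $U_k(S)$, so $\chi$ descends to $\ppd$. Likewise, (ii) and (iii) give $\chi(\Phi(D))=\psi(c)\neq0$.

Suppose that $D\in\g(S_+)$ for $\ppd$. Lift it to an element $X$ of $\g(S_+)$ for the free operad, of degree $k$ and $z$-weight zero. Then $\Phi(X)\in N_k(S)$ by Proposition \ref{prop:N}(1). Thus $\chi(\Phi(D))=\chi(\Phi(X))=0$, a contradiction.
\end{proof}

\subsection{Constructing obstructions}

\begin{lem}\label{lem:rank1}
If $R\neq0$, there is an obstruction on $S=\{x\}$.
\end{lem}

\begin{proof}
Let $\opd$ be free on $\mu,\nu$, and pass from $A(S_+)$ to the free algebra on $x,z$ with two alternating products. Derivations descend to this quotient. The image of $U(S)$ is the free associative algebra on $a:=\mu(x,*)$ and $b:=\nu(x,*)$.

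The derivations of degree one of the quotient are spanned by $\pt a$ and $\pt b$, of $z$-weight $0$, and by $a(z)\partial_x$ and $b(z)\partial_x$, of $z$-weight $1$. Hence $N(S)$ maps into the Lie algebra generated by $a$ and $b$. Let $\psi$ be the coefficient of $ab^2$ minus that of $b^2a$. It vanishes on $[[a,b],b]=ab^2-2bab+b^2a$, hence on $N_3(S)$, whereas $\psi([ab,b])=1$.
\end{proof}

The remaining constructions use evaluation at generic points. Let $K$ be a commutative $R$-algebra and let $\mathfrak a=K^d$ be an $\opd$-algebra over $K$. Send each letter $s$ to a vector of indeterminates $(s_1,\dots,s_d)$. Elements of the free algebra then become vectors of polynomials, and elements of $U$ become matrices. In particular, $d_xf$ becomes the Jacobian matrix $(\partial f_i/\partial x_j)$.

A derivation $D$ gives the polynomial vector field $\widehat D:=\sum_{s,i}(Ds)_i\,\partial/\partial s_i$. By the Leibniz rule, $\widehat D(f_i)=(Df)_i$ for all $f$. So $D\mapsto\widehat D$ is a morphism of Lie algebras, and
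\begin{equation}\label{eq:div}
\operatorname{div}\widehat D=\tr\Phi(D).
\end{equation}
For any symmetric bilinear form $(-,-)$ on $\mathfrak a$ and any letter $z$, one has
\begin{equation}\label{eq:flux}
(z,[D,E]z)=\widehat D(z,Ez)-\widehat E(z,Dz).
\end{equation}
Finally, if $2=0$ in $K$, a monomial in which every indeterminate has odd exponent never occurs in a partial derivative.

\begin{lem}\label{lem:char2}
If $2$ is not invertible in $R$, there is an obstruction on every non-empty $S$.
\end{lem}

\begin{proof}
Let $K:=R/2R$, let $\opd$ be free on $\mu,\nu$, and take $\mathfrak a=K^2$ with
\[
\mu(p,q):=p_2q_2\,e_1,\qquad\nu(p,q):=p_1q_1\,e_2,\qquad(p,q):=p_1q_1.
\]
In terms of matrix units, $\mu(s,*)$ and $\mu(*,s)$ evaluate to $s_2E_{12}$, while $\nu(s,*)$ and $\nu(*,s)$ evaluate to $s_1E_{21}$. These are traceless. By \eqref{eq:div}, $\widehat D$ is divergence-free for $D$ of degree one, hence for all $D\in\g(S_+)$.

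Fix $x\in S$, and let $\int h$ be the coefficient of $x_1^2\prod_{s\in S_+}s_1s_2$ in a polynomial $h$. For $D\in\g(S_+)$, the polynomial $\widehat Dh$ is a sum of partial derivatives, so $\int\widehat Dh=0$. By \eqref{eq:flux}, $\int(z,Dz)=0$ for all $D\in\g(S_+)$ of degree at least two.

Put $k:=2n+2$ and $\psi(u):=\int(z,u(z))$. Then $\psi$ vanishes on $N_k(S)$. Consider the monomials
\[
u:=\prod_{s\in S}\big(\mu(s,*)\,\nu(s,*)\big),\qquad v:=\mu(\nu(x,x),*).
\]
They evaluate to $\big(\prod_{s\in S}s_1s_2\big)E_{11}$ and $x_1^2E_{12}$ respectively. Hence $\psi([u,v])=1$.
\end{proof}

\subsection{Non-exactness in every rank}
By Theorem \ref{thm:sharp}, statement (2) of Theorem \ref{THM:sharp} holds for $n=1$. The following covers the other ranks, using a relation of Capelli type.

\begin{prop}\label{prop:capelli}
For $R\neq0$ and $n\geq2$, there is a finitely presented binary operad $\ppd$ such that $\hh^\ppd(R^n)$ is non-zero in degree $n+1$.
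\end{prop}

\begin{proof}
Let $\qpd$ be generated by $\mu,\nu$, subject to $\alpha(\beta(\xi_1,\xi_2),\xi_3)=0$ for $\alpha,\beta\in\{\mu,\nu\}$, and let $S=\{x_1,\dots,x_n\}$. Then $U(S)=T\oplus M$. Here $T$ is the free associative algebra on the $\mu_i:=\mu(x_i,*)$ and $\nu_i:=\nu(x_i,*)$, and $M$ is the ideal spanned by the trees in which $*$ is a first input. Since $MU^+=0$, one has $U^+M\subset C$. Moreover, $\spe_k\subset M$ for $k\geq2$. Put
\[
w:=\nu_2\sum_{\sigma\in\sym_n}\sgn(\sigma)\,\mu_{\sigma(1)}\cdots\mu_{\sigma(n)},\qquad D:=w(x_1)\partial_{x_1}.
\]
Then $\Phi(D)\in w+U^+M$, so $\Div(D)=|w|$. This is non-zero in $|T|=|U/M|$, so $D\notin\g(S)$ by \eqref{eq:special}.

Let $\ppd$ be the quotient of $\qpd$ by the relation
\[
\sum_{\sigma\in\sym_{n+1}}\sgn(\sigma)\,\nu\big(\eta,\mu(\xi_{\sigma(1)},\dots\mu(\xi_{\sigma(n)},\xi_{\sigma(n+1)})\dots)\big)=0.
\]
The left side vanishes whenever letters of $S$ are substituted for its variables, since two of the $\xi_i$ then agree. Thus the free algebras on $S$ over $\qpd$ and $\ppd$ coincide in length at most $n+2$, and $D\notin\g(S)$ for $\ppd$ as well. On the other hand, substituting $\eta=x_2$ and $\xi=(x_1,\dots,x_n,*)$ gives an element of $w+U^+M$. So $\Div(D)=0$ for $\ppd$.
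\end{proof}

\section{Unstable classes for the Lie operad}\label{sect:unstable}

Here $\opd=\lie$ and the notation is that of Section \ref{sect:lie}. Rank two is elementary.

\begin{prop}\label{prop:rank2}
If $R\neq0$, then $\hh^\lie(R^2)\neq0$.
\end{prop}

\begin{proof}
With letters $x,z$, the derivation $D:=[x(z),x^2(z)]\partial_z$ has divergence $|[x,z]x^2-[x,[x,z]]x|=0$. It acts non-trivially on $L$, since the word $x^2zxz$ has coefficient $-1$ in $Dz$. In rank two, the derivations of $L$ of degree one are inner, hence so are all elements of $\g$. An inner derivation with the same weights as $D$ has the form $\lambda\ad(x^3(z))$ with $\lambda\in R$, and this kills $x$ only if $\lambda=0$. So $D\notin\g$.
\end{proof}

\begin{thm}\label{thm:unstable}
Suppose that $2$ is not invertible in $R$ and that $n\geq3$. For every $j\geq0$, there is an element of $\ker\Div\subset\der^+(\lie(R^n))$ of degree $7(n-2)+2j$ that lies neither in $\g(R^n)$ nor in $[\ker\Div,\ker\Div]$. In particular, $\ker\Div$ is not finitely generated as a Lie algebra.
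\end{thm}

We first construct a linear form that kills both $[\g,\g]$ and $[\ker\Div,\ker\Div]$, and then evaluate it on explicit derivations.

\subsection{A linear form vanishing on brackets}
Write $S=\{x,y,z\}\amalg W$ and $K:=R/2R$. Let $\mathfrak a=K^3$, with the cross product as bracket and the standard bilinear form. We evaluate at generic points, as in Section \ref{sect:sharp}.

Let $\mathfrak s\subset\der^+(S)$ be the Lie subalgebra of those $D$ for which $\operatorname{div}\widehat D=0$. The matrices $\ad(a)$ are traceless, so \eqref{eq:div} shows that $\mathfrak s$ contains both $\g(S)$ and $\ker\Div$.

\begin{defn}
Let $\Sigma\subset\mathfrak a^S$ be the affine subspace on which $x=e_1$ and $y=e_2+te_1$. Its coordinates are $t$ and the $s_i$ for $s\in W\amalg\{z\}$. For a polynomial $h$ on $\mathfrak a^S$, let $\int h\in K$ be the coefficient in $h|_\Sigma$ of the product of all these coordinates. Put
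\[
\Lambda(D):=\int(z,Dz).
\]
\end{defn}

\begin{prop}\label{prop:Lambda}
The form $\Lambda$ vanishes on $[\mathfrak s,\mathfrak s]$.
\end{prop}

\begin{proof}
Let $\mathfrak r$ be the Lie algebra of symmetric traceless $3\times3$ matrices over $K$. It has basis
\[
\rho_i:=\ad(e_i)\quad(1\leq i\leq3),\qquad\rho_4:=\rho_1^2=E_{22}+E_{33},\qquad\rho_5:=\rho_2^2=E_{11}+E_{33}.
\]
These are derivations of $\mathfrak a$, since the square of a derivation is a derivation in characteristic two.

Let $X_i$ be the linear vector field that acts by $\rho_i$ on each letter. It is divergence-free, and $X_if=\rho_if$ for every Lie element $f$. It follows that $X_i$ commutes with every $\widehat D$. It also follows that $X_i(f,g)=2(\rho_if,g)=0$ for all Lie elements $f,g$.

Let $\vol$ be the standard volume form on $\mathfrak a^S$ and put $\Omega:=\iota_{X_1}\cdots\iota_{X_5}\vol$. Since the $X_i$ preserve $\vol$, Cartan's formulas give
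\[
d\Omega=\sum_{i<j}\iota_{[X_i,X_j]}\prod_{l\neq i,j}\iota_{X_l}\vol.
\]
A summand vanishes unless $[\rho_i,\rho_j]$ involves $\rho_i$ or $\rho_j$. The only such brackets are $[\rho_4,\rho_i]=\rho_i$ for $i=2,3$, and $[\rho_5,\rho_i]=\rho_i$ for $i=1,3$. The corresponding summands cancel in pairs, so $\Omega$ is closed.

Let $h=(f,g)$ for Lie elements $f,g$. Contracting $dh\wedge\vol=0$ with the five $X_i$ gives $dh\wedge\Omega=0$, so $h\Omega$ is closed. For $D\in\mathfrak s$, the field $\widehat D$ preserves $\Omega$. Hence
\begin{equation}\label{eq:exact}
(\widehat Dh)\,\Omega=d\,\iota_{\widehat D}(h\Omega).
\end{equation}

The restriction of $\Omega$ to $\Sigma$ is the standard volume form of $\Sigma$ multiplied by the determinant of
\[
\mathfrak r\oplus K\rightarrow\mathfrak a\oplus\mathfrak a,\qquad(\rho,\lambda)\mapsto(\rho e_1,\ \rho e_2+t\rho e_1+\lambda e_1).
\]
Row operations show that this determinant does not depend on $t$. For $t=0$ the map is defined over $\mathbb F_2$, and it is injective because $\rho$ is determined by $\rho_{11},\rho_{21},\rho_{31},\rho_{22},\rho_{32}$. So the determinant is $1$.

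Restricting \eqref{eq:exact} to $\Sigma$ therefore shows that $(\widehat Dh)|_\Sigma$ is a sum of partial derivatives. Thus $\int\widehat Dh=0$, and \eqref{eq:flux} completes the proof.
\end{proof}

\subsection{Derivations detected by the form}
For $v\in U^+(S\setminus\{z\})$ homogeneous, the divergence of $[x(z),v(z)]\partial_z$ is linear in $z$. So it equals $|zc|$ for a unique $c\in U^+(S\setminus\{z\})$. Put
\[
D_v:=\big([x(z),v(z)]-[z,c(z)]\big)\partial_z,
\]
which has degree $\deg v+2$.

\begin{lem}\label{lem:Dv}
One has $\Div(D_v)=0$. Moreover, $\Lambda(D_v)$ is the coefficient of $t\prod_{w\in W}w_1w_2w_3$ in $\tr(xv)|_\Sigma$.
\end{lem}

\begin{proof}
By \eqref{eq:fox}, $d_z[z,c(z)]=zc-c(z)$, and $c(z)$ is a sum of commutators. This gives the first statement.

For matrices $p,q$ not involving $z$, the coefficient of $z_1z_2z_3$ in $(z,[pz,qz])=\det(z,pz,qz)$ is, in characteristic two,
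\[
\sum_{i\neq j}(p_{ii}q_{jj}+p_{ji}q_{ij})=\tr(p)\tr(q)+\tr(pq).
\]
This is zero if $p$ is the identity, and is $\tr(pq)$ if $p=\ad(x)$. The second statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
For $a\in L$, put $P_a:=a\prod_{w\in W}(wa)\in U$, with the factors in any order. Take
\[
v:=x^{2j}\,y\,P_x\,P_y\,P_{[x,y]}.
\]
Then $\deg v=2j+5+7(n-3)$, so $D_v$ has degree $7(n-2)+2j$.

In characteristic two, the cross product satisfies $\ad(a)\ad(b)\ad(a)=(a,b)\ad(a)$. Hence $xv$ evaluates to
\[
(x,x)^j\,(x,y)\prod_{w\in W}\big((x,w)\,(y,w)\,([x,y],w)\big)\cdot\ad(x)\ad(y)\ad([x,y]).
\]
On $\Sigma$ one has $[x,y]=e_3$ and $\tr\big(\rho_1(\rho_2+t\rho_1)\rho_3\big)=1$. Therefore
\[
\tr(xv)|_\Sigma=t\prod_{w\in W}w_1(w_2+tw_1)w_3.
\]
By Lemma \ref{lem:Dv}, $D_v\in\ker\Div$ and $\Lambda(D_v)=1$. By Proposition \ref{prop:Lambda}, $D_v\notin[\mathfrak s,\mathfrak s]$. Since $[\mathfrak s,\mathfrak s]$ contains $[\ker\Div,\ker\Div]$ and all elements of $\g(S)$ of degree at least two, the first statement follows.

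A finitely generated, positively graded Lie algebra agrees with its derived algebra in large degrees. Hence $\ker\Div$ is not finitely generated.
\end{proof}

\end{document}
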